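\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand\R{\mathbb{R}}
\newcommand\CC{\mathbb{C}}
\newcommand\Z{\mathbb{Z}}
\newcommand\HP{\mathbb{H}P}
\newcommand\del{\partial}
\newcommand\wt{\widetilde}
\newcommand\wh{\widehat}
\newcommand{\Symp}{\textup{Symp}}
\newcommand{\Id}{\textup{Id}}
\newcommand{\var}{\textup{var}_{\pi}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\title{The monodromy of contact open books with flexible pages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
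If a contact manifold of dimension $2q{+}1\geq 5$ is supported by an open book with flexible pages, then the $q$-th integral homology group of each of its covering spaces is free. This removes the Chern class hypothesis from a theorem of Bowden and Crowley. Our argument also excludes all aspherical manifolds and all spherical space forms other than spheres. In the opposite direction, we disprove their conjecture that compactly supported symplectomorphisms of flexible Weinstein manifolds are homotopic to the identity. We also find a contact manifold with subcritical pages which is not homotopy equivalent to the boundary of any Weinstein domain.
\end{abstract}

\maketitle

\section{Introduction}

By the work of Giroux and Mohsen \cite{Gi}, a closed contact manifold can be described by a Weinstein domain $W$, the page of a supporting open book, together with a symplectomorphism of $W$, the monodromy. The simplest pages are the \emph{flexible} ones of Cieliebak-Eliashberg \cite{CE}, whose critical handles are attached along Murphy's loose Legendrians \cite{Mu}. Courte-Massot \cite{CM} showed that a flexible page strongly constrains the contactomorphism group. The examples they list all have trivial monodromy, so that the contact manifold bounds $W\times D^2$.

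\begin{question}
How closely must a contact open book with flexible page resemble the open book with the same page and trivial monodromy?
\end{question}

Bowden-Crowley \cite[Theorem 1.2]{BC} proved that if $(M,\xi)$ has dimension $2q{+}1\geq 7$ and has a flexible page, and if $c_1(\xi)$ vanishes on $\pi_2(M)$, then $H_q(M;\Z)$ is torsion free. They also conjectured that every compactly supported symplectomorphism of a flexible Weinstein manifold is isotopic, or at least homotopic, to the identity \cite[Conjecture 2.6]{BC}. We show that homology never distinguishes the two open books, whatever the Chern class and the coefficients, but that homotopy can.

\begin{theorem}[Homology of Flexible Open Books]\label{thm:main}
Let $(M,\xi)$ be a closed contact manifold of dimension $2q{+}1\geq 5$ supported by an open book with flexible page $W$. Then for every local coefficient system $A$ on $M$,
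\[
H_i(M;A)\cong\begin{cases} H_i(W;A) & i\leq q,\\ H^{2q+1-i}(W;A) & i>q.\end{cases}
\]
In particular $H_q(M';\Z)$ is free abelian for every covering space $M'$ of $M$, including $M$ itself.
\end{theorem}

\noindent When $q=2$, flexible means that the $2$-handles are attached along a stabilised link, as in \cite{CM}. Local coefficients give new obstructions even when $c_1=0$, since the following corollary applies to tori and to $\R P^{4k+1}$, whose $q$-th homology has no torsion.

\begin{corollary}[Flexible open books are inessential]\label{cor:main}
For $M$ as in Theorem~\ref{thm:main}, the natural map $H_i(M)\to H_i(\pi_1(M))$ is zero for all $i>q$. Hence if $N^{2q+1}$ is aspherical, or is a spherical space form other than the sphere, then no contact structure on any connected sum $N\sharp N'$ has a supporting open book with flexible page.
\end{corollary}

Both results come from a statement about the monodromy, which extends \cite[Theorem 1.3]{BC}. We write $\Symp_\del(W)$ for the group of symplectomorphisms supported in the interior of $W$, and $\wt W$ for the universal cover.

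\begin{theorem}\label{thm:var}
Let $W$ be a flexible Weinstein domain of dimension $2q\geq4$ and let $f\in\Symp_\del(W)$. Then the equivariant variation
\[ \var(f)\colon H_q(\wt W,\del\wt W)\to H_q(\wt W)\]
vanishes, and $f$ acts trivially on homology and cohomology with any local coefficients. If the Hurewicz map $\pi_q(W)\to H_q(\wt W)$ is injective, for instance if $q=2$, then $f$ is homotopic to the identity.
\end{theorem}

The last assertion fails without the hypothesis on the Hurewicz map. Thus the conjecture of Bowden-Crowley is false even in its weakest form, where the homotopy may move the boundary.

\begin{theorem}[Homotopically Non-trivial Monodromy]\label{thm:counter}
\mbox{}
\begin{enumerate}
\item[(a)] For every $q\geq 6$ there are a subcritical Weinstein domain $W^{2q}$ and an exact $f\in\Symp_\del(W)$ which is not homotopic to the identity relative to $\del W$.
\item[(b)] For $q=8$, and for $q=8k+9$ with $k\geq0$, there are a $3$-connected flexible Weinstein domain $W^{2q}$ and an exact $f\in\Symp_\del(W)$ which is not homotopic to the identity as a continuous map $W\to W$.
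\end{enumerate}
\end{theorem}

The monodromy can also change the homotopy type of the open book.

\begin{theorem}\label{thm:Y}
Let $Y^{13}$ be the link of the cone over the Pl\"ucker embedding of the Grassmannian of $2$-planes in $\CC^5$. Its canonical contact structure is supported by an open book with subcritical page, but $Y$ is not homotopy equivalent to the boundary of a Weinstein domain.
\end{theorem}

\noindent The page here is the complement of a hyperplane section of the Grassmannian, whose subcriticality is due to Biran-Jerby \cite{BJ}. Open books of this kind on circle bundles were studied by Chiang-Ding-van Koert \cite{CDvK}.

\subsection*{Outline of the proofs}
In \cite{BC} the relative cycles of the page are closed up by attaching further flexible handles, and the monodromy is then studied through positive symplectic homology. The Chern class enters through the index estimates needed for that step. We also enlarge the page, but by a handle which is \emph{not} flexible: it closes up a given co-core to a Lagrangian sphere $L$. The variation of that co-core is then $[f(L)]-[L]$. On the other hand, Eliashberg-Ganatra-Lazarev \cite[Proposition 6.2]{EGL} observed that a closed exact Lagrangian has zero intersection number with the co-core of a loose handle. Applied in the universal cover, this shows that the variation vanishes. Only Euler characteristics are used, so no integer grading is needed.

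For the examples, we fibre the complement of a codimension $6$ submanifold of $Y$ over $S^5$. The clutching function is a family of symplectomorphisms, parametrised by $S^4$, of a Weinstein domain $V^8$, and it is detected by $\pi_8(Y)$. We convert this family into a single symplectomorphism of a product $V\times B$. The product is subcritical or flexible as soon as $B$ is.

\subsection*{Conventions}
Homology has integer coefficients unless others are shown, and Floer homology has coefficients in $\Z/2$. Contact manifolds and Weinstein domains are connected, and pages are considered up to Liouville homotopy. The completion of $W$ is denoted $\wh W$.

\section{Background}

\subsection{Weinstein Manifolds and Loose Handles}\label{ss:flex}
A Weinstein domain of dimension $2q$ is \emph{subcritical} if all its handles have index less than $q$. We call $W$ \emph{flexible} if, up to Weinstein homotopy,
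\begin{equation}\label{eq:W}
W=W_0\cup h_1\cup\dots\cup h_n,
\end{equation}
where $W_0$ is subcritical and the $q$-handles $h_i$ are attached along disjoint Legendrian spheres $\Lambda_i\subset\del W_0$, each of which is loose in the complement of the others. For $q\geq3$ looseness means that there is a loose chart \cite{Mu}. For $q=2$ we take it to mean that the knot is stabilised, and a loose chart is then a Darboux ball containing the zig-zag.

For $q\geq 3$ this definition agrees with that of \cite{CE} up to Weinstein homotopy, by the first part of the following theorem applied to a self-indexing Morse function.

\begin{theorem}\label{thm:flex}
\mbox{}
\begin{enumerate}
\item[(a)] \textup{(Cieliebak-Eliashberg \cite[Chapters 13, 14]{CE})} An almost complex handlebody of dimension $2q\geq6$ with handles of index at most $q$ carries a flexible Weinstein structure with these handles. Flexible structures in the same almost complex class are Weinstein homotopic. A Weinstein structure extends over additional handles of index at most $q$ whenever its almost complex structure does.
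\item[(b)] \textup{(Murphy-Siegel \cite[\S3]{MS})} The product of a flexible Weinstein manifold of dimension at least $6$ with any Weinstein manifold is flexible.
\end{enumerate}
\end{theorem}

A Liouville homotopy induces an exact symplectomorphism of completions \cite[Proposition 11.8]{CE}. Moreover, conjugation by the Liouville flow moves any compact support into the interior of $W$. The properties of $f$ in Theorems~\ref{thm:var} and \ref{thm:counter} are unaffected by these operations, so we may deform Weinstein structures freely.

\medskip
\noindent\textbf{Linking discs:} In any neighbourhood of a point of $\Lambda_j$ there is a properly embedded Lagrangian disc $\Delta_j\subset W_0$, tangent to the Liouville field near its boundary, such that $\del\Delta_j$ is a small Legendrian unknot linking $\Lambda_j$ once \cite[\S5.3]{GPS}. If the handles are thin enough, then $\del\Delta_j\subset\del W$. As a map of pairs into $(W,\del W)$, the disc $\Delta_j$ is then homotopic to a normal disc of $\Lambda_j$ in the attaching region, and so to the co-core $C_j$ of $h_j$.

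\subsection{Wrapped Floer Homology}
The wrapped Floer homology $HW(L,L')$ of exact Lagrangians which are closed or have Legendrian boundary is a unital module over $HW(L',L')$; see e.g.\ \cite{GPS}. If $L$ is closed, it is the ordinary Floer homology $HF(L,L')$. Orientations of $L$ and $L'$ give a $\Z/2$-grading, in which the degree of a transverse intersection point is determined by its sign. None of this involves the Chern class.

\begin{theorem}\label{thm:HW}
Let $X$ be obtained from a Weinstein domain of dimension $2q\geq4$ by attaching a handle along a loose Legendrian sphere, and let $C$ be its co-core. Then $HW(C,C)=0$. \qed
\end{theorem}

\noindent For $q\geq 3$ this is \cite[Lemma 6.3]{EGL}. For $q=2$ it follows from the surgery isomorphism between $HW(C,C)$ and the Legendrian contact homology of the attaching knot (\cite{BEE,EL}, see \cite[Theorem 7.2]{EN}), since a small zig-zag has a Reeb chord with differential $1$ \cite{Ch}. The surgery isomorphism is often stated with $c_1=0$ in order to have integer gradings, but we use only its ungraded form. Note that $X$ itself need not be flexible.

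The next lemma is an equivariant version of \cite[Proposition 6.2]{EGL}.

\begin{lemma}\label{lem:floer}
Let $X$ and $C$ be as in Theorem~\ref{thm:HW}, and let $L\subset X$ be a closed simply connected Lagrangian. Then $\wt L\cdot\wt C=0$ for all lifts $\wt L$ and $\wt C$ to $\wt X$.
\end{lemma}

\begin{proof}
The Lagrangian $L$ is exact and orientable, and $HF(L,C)=0$ because it is a unital module over the zero ring. Make $L$ transverse to $C$ by a Hamiltonian isotopy. The set $L\cap C$ of generators of the Floer complex is in bijection with the disjoint union of the sets $\wt L\cap g\wt C$ for $g\in\pi_1(X)$. A Floer strip lifts to $\wt X$, so its two ends belong to the same $g$. Hence the complex is a direct sum of $\Z/2$-graded subcomplexes indexed by $g$. Each of these is acyclic and has Euler characteristic $\pm\wt L\cdot g\wt C$.
\end{proof}

\subsection{Open Books}\label{ss:ob}
The monodromy of a supporting open book with page $W$ can be taken in $\Symp_\del(W)$ \cite{Gi}. Beyond this we need only a topological model, which we describe in greater generality for later use.

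Let $V$ be a compact manifold and let $f_b$, $b\in S^{k-1}$, be a family of diffeomorphisms of $V$ equal to the identity near $\del V$. Define
\begin{equation}\label{eq:ob}
M(V,f)=V\cup_\psi (V\times D^k),\qquad
\psi(v,b)=\begin{cases} f_b(v) & b\in S^{k-1},\\ v & v\in\del V,\end{cases}
\end{equation}
where the gluing map $\psi$ is defined on $\del(V\times D^k)$. For $k=1$, $f_{-1}=\Id$ and $f_1=f$, this is the open book with page $V$ and monodromy $f$. Up to homotopy, $M(V,f)$ is obtained from $V$ by attaching one $(i{+}k)$-cell for each $i$-cell of the pair $(V,\del V)$. If $V^{2q}$ is Weinstein, then the dual handle decomposition shows that only $i\geq q$ occurs, and that the cells with $i=q$ are the co-cores of the critical handles.

\subsection{Equivariant variation}
Let $W^{2q}$ be a Weinstein domain with $q\geq2$, let $\pi=\pi_1(W)$ and let $f$ be a diffeomorphism of $W$ equal to the identity near $\del W$. The pair $(W,\del W)$ is $1$-connected, so $\del\wt W$ is connected. Hence $f$ has a unique lift $\wt f$ fixing $\del\wt W$ pointwise, and this lift commutes with the deck transformations. We obtain a map of $\Z[\pi]$-modules
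\[ \var(f)\colon H_q(\wt W,\del\wt W)\to H_q(\wt W),\qquad [c]\mapsto[\wt f_*c-c].\]
Its source is generated by lifts $\wt C_j$ of the co-cores. Its target is a submodule of the free module on the $q$-handles $\wt h_i$. The coefficient of $g\wt h_i$ in a class $x\in H_q(\wt W)$ is, up to sign, the intersection number $x\cdot g\wt C_i$.

The following refines \cite[Lemma 2.10]{BC}.

\begin{lemma}\label{lem:split}
Let $M$ be the open book with page $W$ and monodromy $f$. Then $\pi_1(M)=\pi$, and $M$ is homotopy equivalent to a $CW$-complex whose $q$-skeleton is a spine of $W$. If $\var(f)=0$, then the differential $d_{q+1}$ of the cellular chain complex $\mathcal C_*$ of its universal cover vanishes.
\end{lemma}

\begin{proof}
The first two claims hold because $W$ has a spine of dimension at most $q$ and the remaining cells of $M$ have dimension at least $q{+}1\geq3$. The differential $d_{q+1}$ factors as
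\[ \mathcal C_{q+1}\to H_{q+1}(\wt M,\wt W)\xrightarrow{\ \del\ } H_q(\wt W)\subset \mathcal C_q .\]
By \eqref{eq:ob}, the product with $D^1$ identifies $H_q(\wt W,\del\wt W)$ with $H_{q+1}(\wt M,\wt W)$, and $\del[c\times D^1]=\pm[\wt f_*c-c]$.
\end{proof}

\section{Proofs of the obstructions}

The main step treats one loose handle at a time.

\begin{proposition}\label{prop:key}
Let $W^{2q}$, $q\geq2$, be presented as in \eqref{eq:W}, but assume only for $i>r$ that $\Lambda_i$ is loose in the complement of the other attaching spheres. Then for every $f\in\Symp_\del(W)$ the image of $\var(f)$ lies in the $\Z[\pi]$-span of $\wt h_1,\dots,\wt h_r$.
\end{proposition}

\begin{proof}
For $i>r$ choose a compact loose chart $U_i$ for $\Lambda_i$ which misses the other attaching spheres. For every $j$ choose a linking disc $\Delta_j$ which misses all these charts. After a Weinstein homotopy the handles are so thin that the attaching region of $h_l$ misses all the discs $\Delta_j$ and all the charts $U_i$ with $i\neq l$.

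Fix $j$ and attach one more Weinstein handle $h$ along $\del\Delta_j$. Set $X=W\cup h$, and extend $f$ to $X$ by the identity. Since $\del\Delta_j$ is null-homotopic in $W$, we have $\pi_1(X)=\pi$ and $\wt W\subset\wt X$. The union of $\Delta_j$ and the core of $h$ is a Lagrangian sphere $L\subset X$, and so is $f(L)$. If $\wt L$ is the lift of $L$ containing a given lift $\wt\Delta_j$, then
\begin{equation}\label{eq:diff}
\var(f)[\wt\Delta_j]=[\wt f(\wt L)]-[\wt L]\quad\text{in } H_q(\wt X).
\end{equation}

Now let $i>r$. The handles $h,h_1,\dots,h_n$ are attached to disjoint regions of $\del W_0$, so we may attach $h_i$ last. The other handles do not touch $U_i$, so $\Lambda_i$ is still loose at that stage. Lemma~\ref{lem:floer} therefore applies to the co-core $C_i\subset X$ and to both $L$ and $f(L)$. By \eqref{eq:diff},
\[ \var(f)[\wt\Delta_j]\cdot g\wt C_i=0\qquad\text{for all } g\in\pi.\]
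Thus no translate of $\wt h_i$ occurs in $\var(f)[\wt\Delta_j]$. As $\Delta_j$ is homotopic to $C_j$, the classes $[\wt\Delta_j]$ generate $H_q(\wt W,\del\wt W)$ over $\Z[\pi]$, and the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:var}]
The case $r=0$ of Proposition~\ref{prop:key} gives $\var(f)=0$.

Let $P=\del W\cup C_1\cup\dots\cup C_n$. The pair $(W,P)$ is $q$-connected and $W$ has a spine of dimension at most $q$, so $\Id_W$ factors through $P$ up to homotopy. It is therefore enough to compare $f|_P$ with the inclusion of $P$. These maps agree on $\del W$. On the cell $C_j$ they differ by the class of the sphere $f(C_j)\cup -C_j$ in $\pi_q(W)$, whose Hurewicz image is $\var(f)[\wt C_j]=0$. After retracting $W$ to its spine they thus induce the same map of cellular $\Z[\pi]$-chain complexes, which proves the claim about local coefficients. If the Hurewicz map is injective, then the difference classes vanish and the two maps are homotopic.
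\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:var} and Lemma~\ref{lem:split}, the complex $\mathcal C_*$ is the direct sum of the subcomplexes $\mathcal C_{\leq q}$ and $\mathcal C_{>q}$. The first computes $H_*(W;A)$. The second computes
\[ H_*(M,W;A)\cong H_{*-1}(W,\del W;A)\cong H^{2q+1-*}(W;A).\]
If $M'$ is the cover corresponding to $G\subset\pi$, then $H_q(M')$ is the group of cycles in the free abelian group $\Z\otimes_{\Z[G]}\mathcal C_q$, and so is free.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
The map $H_*(M)\to H_*(\pi)$ is induced by any augmentation preserving chain map from $\mathcal C_*$ to a free resolution of $\Z$ over $\Z[\pi]$. Since $d_{q+1}=0$, there is such a chain map which vanishes on $\mathcal C_{>q}$. This proves the first claim.

The fundamental class of $N\sharp N'$ maps to the image of $[N]$ in $H_{2q+1}(\pi_1(N))$. This image generates $\Z$ if $N$ is aspherical, and generates $\Z/|\pi_1(N)|$ if $N$ is a spherical space form. In both cases it is non-zero.
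\end{proof}

\begin{remark}
For a page as in Proposition~\ref{prop:key}, the group $H_q(M)$ is the quotient of the free group $H_q(W)$ by a subgroup of rank at most $r$. So in any presentation of any Weinstein page, the number of non-loose components of the attaching link is at least the minimal number of generators of the torsion of $H_q(M)$. For odd $q$ equality holds for connected sums of copies of the unit cotangent bundle of $S^{q+1}$, which has page $D^*S^q$ and $H_q=\Z/2$.
\end{remark}

\section{Homotopically non-trivial symplectomorphisms}

Let $Z\subset\Lambda^2\CC^5\cong\CC^{10}$ be the cone of decomposable bivectors $u\wedge v$. It has complex dimension $7$ and is smooth away from $0$. Its link is $Y=Z\cap S^{19}$, and the standard Liouville form $\lambda$ of $\CC^{10}$ restricts to a contact form on $Y$ whose Reeb orbits are the Hopf circles.

We view a $2$-form $\sigma$ on $\CC^5$ as a linear function on $\Lambda^2\CC^5$. The tangent space of $Z$ at $u\wedge v\neq0$ consists of the vectors $w\wedge v+u\wedge w'$, so this point is critical for $\sigma|_Z$ exactly when $u,v\in\ker\sigma$. A form of rank $4$ has a $1$-dimensional kernel, and therefore
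\begin{equation}\label{eq:rank}
\text{a form of rank $4$ has no critical points on } Z\setminus 0 .
\end{equation}

\subsection{The link and its open book}
Let $\nu\colon S^7\to\HP^1=S^4$ be the Hopf fibration. It is injective on all homotopy groups, as its fibre is null-homotopic in $S^7$. We write $\eta$ for the generator of $\pi_{m+1}(S^m)\cong\Z/2$, $m\geq3$.

\begin{lemma}\label{lem:pi8}
There is a map $\iota\colon S^4\to Y$ which is an isomorphism on $\pi_i$ for $i\leq6$, and whose kernel on $\pi_8$ is the group of order two generated by $\nu\circ\eta$.
\end{lemma}

\begin{proof}
Let $Q$ be the Stiefel manifold of orthonormal pairs in $\CC^5$. The wedge product $Q\to Y$ is a principal $SU(2)$-bundle, so its classifying map $c\colon Y\to\HP^\infty$ has homotopy fibre $Q$. The $9$-skeleton of $Q$ is $\Sigma(\CC P^4/\CC P^2)$ \cite{Ja}. This is $S^7\cup_\eta e^9$, because $Sq^2x^3=x^4$ in $H^*(\CC P^4;\Z/2)$. Hence $Q$ is $6$-connected and $\pi_8(Q)=0$. It follows that $c$ is bijective on $\pi_i$ for $i\leq 6$ and injective on $\pi_8$.

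Choose $\iota$ so that $c\circ\iota$ is homotopic to the inclusion $\HP^1\to\HP^\infty$. The homotopy fibre of this inclusion is $\nu\colon S^7\to S^4$. Thus $\iota$ is bijective on $\pi_i$ for $i\leq 6$, and its kernel on $\pi_8$ is $\nu_*\pi_8(S^7)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Y}]
Let $\sigma=e_1^*\wedge e_2^*+e_3^*\wedge e_4^*$. By \eqref{eq:rank}, $Y\cap\sigma^{-1}(0)$ is a transversely cut out contact submanifold. As $\sigma(e^{it}z)=e^{it}\sigma(z)$, the Reeb flow is tangent to this submanifold and positively transverse to the fibres of $\arg\sigma$. So $\arg\sigma$ defines a supporting open book.

We check directly that the page is subcritical (cf.\ \cite{BJ}). Radial projection identifies $Z\cap\sigma^{-1}(1)$ with the open page and pulls back the contact form to $\lambda/|z|^2$. Up to a constant factor, this is the Liouville form of the exhausting strictly plurisubharmonic function $\log|z|^2$. Regard this function as
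\[ \rho=\log\big(|z|^2/|\sigma(z)|^2\big)\]
on the set of $2$-planes $P\subset\CC^5$ with $\sigma|_P\neq0$. Varying $u$ and $v$ orthogonally to $P=\langle u,v\rangle$ leaves $|u\wedge v|$ constant to first order, so $P$ is critical if and only if $\sigma(P,P^\perp)=0$.

Write $\sigma(x,y)=\langle y,Jx\rangle$, where the antilinear map $J$ is the standard quaternionic structure on $\CC^4$ and $Je_5=0$. The condition for a critical point becomes $JP\subset P$. Since $\sigma|_P$ is non-degenerate, this forces $JP=P$. Hence the critical set is the sphere $\HP^1$ of quaternionic lines in $\CC^4$, which is a single orbit of the symmetry group $Sp(2)$ of $\rho$. In the chart
\[ u=e_1+ae_3+be_4+se_5,\qquad v=e_2+ce_3+de_4+te_5\]
we have $\sigma=1+ad-bc$, and so
\[ \rho=|a-\bar d|^2+|b+\bar c|^2+|s|^2+|t|^2+\text{higher order terms}.\]
The Hessian has real rank $8$, so the critical sphere is a Morse-Bott minimum. A small perturbation of $\rho$ is plurisubharmonic and has just two critical points, of indices $0$ and $4$. As the page has dimension $12$, it is subcritical.

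Now suppose that $Y\simeq\del X$ for a Weinstein domain $X^{14}$. The pair $(X,\del X)$ is $6$-connected, and hence so is the composite $j\colon S^4\xrightarrow{\iota}Y\to X$. Since $X$ has a spine of dimension at most $7$, the relative homology $H_*(X,S^4)$ is free and concentrated in degree $7$. Thus $X$ is homotopy equivalent, under $S^4$, to the mapping cone of a map $\bigvee S^6\to S^4$. By the Blakers-Massey theorem,
\[ \textstyle\pi_9(\bigvee D^7,\bigvee S^6)\to\pi_9(X,S^4)\]
is onto. The kernel of $j_*$ on $\pi_8$ is therefore generated by composites $S^8\to S^6\to S^4$, each of which is a multiple of $\eta^2\circ\eta^2$. But $\eta^3$ is divisible by two in $\pi_7(S^4)$ \cite[Chapter V]{To}, so $\eta^4=0$ in $\pi_8(S^4)$. Hence $j_*$ is injective on $\pi_8$, contradicting Lemma~\ref{lem:pi8}.
\end{proof}

\subsection{A family of symplectomorphisms}
We now use three forms in place of one. This is an affine counterpart of the Hamiltonian fibrations which Biran-Jerby \cite{BJ} obtain from pencils with no singular member.

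\begin{proposition}\label{prop:family}
There are a Weinstein domain $V^8\simeq S^4$, a properly embedded smooth disc $C^4\subset V$ and a smooth family of exact symplectomorphisms $f_b\in\Symp_\del(V)$, $b\in S^4$, with $f_{b_0}=\Id$ at the base point, such that the map
\[ \theta\colon (C/\del C)\wedge S^4\to V/C,\qquad (x,b)\mapsto f_b(x),\]
represents $\nu\circ\eta\in\pi_8(S^4)$ under a homotopy equivalence $V/C\simeq S^4$.
\end{proposition}

\begin{proof}
The forms of rank at most $2$ make up a $7$-dimensional cone in a $10$-dimensional space. So there are forms $\sigma_1,\sigma_2,\sigma_3$ all of whose non-trivial linear combinations have rank $4$. By \eqref{eq:rank}, the map $p=(\sigma_1,\sigma_2,\sigma_3)\colon Z\to\CC^3$ is a submersion away from $0$.

The cone $p^{-1}(0)$ is transverse to $Y$. Hence for small $\epsilon>0$ the set $T=Y\cap\{|p|\leq\epsilon\}$ is a bundle of contact manifolds over the ball $D^6$ of radius $\epsilon$. Likewise
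\[ E=\{z\in Z : |z|\leq1,\ |p(z)|=\epsilon\}\]
is a bundle over $S^5=\del D^6$, whose fibres $V_a$ are Stein domains of real dimension $8$ with Liouville form $\lambda$. Radial projection is a homeomorphism $E\cup T\to Y$. Fix $a_0\in S^5$ and put $V=V_{a_0}$.

Gray's theorem with parameters gives a trivialisation $T\cong\del V\times D^6$ by contactomorphisms, equal to the identity over $a_0$. It induces identifications of the ends of all the completions $\wh V_a$ which preserve the Liouville forms. Pull back the bundle of completions along a smooth map $(D^5,S^4)\to(S^5,a_0)$ which induces a homeomorphism $D^5/S^4\to S^5$. The pull-back has a smooth trivialisation which is the identity over $b_0$ and which agrees with the identification of the ends outside a compact set. In this trivialisation the Liouville forms agree outside a compact set. Moser's argument along the segments of $D^5$ starting at $b_0$ then corrects it, with compact support, to a trivialisation by exact symplectomorphisms.

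Over a point $b\in S^4$ the new trivialisation is a compactly supported exact symplectomorphism $f_b$ of $\wh V$, and $f_{b_0}=\Id$. After adding a collar to $V$ we have $f_b\in\Symp_\del(V)$. By construction $E$ is obtained by gluing $V\times D^5$ to $V$ via $(v,b)\mapsto f_b(v)$, compatibly with the trivialisation of $T$. Collapsing $T=\del V\times D^6$ onto $\del V$ therefore gives a homotopy equivalence
\[ Y\simeq M(V,f),\]
where the right hand side is defined by \eqref{eq:ob} with $k=5$.

By Section~\ref{ss:ob}, $Y$ is obtained from $V$ by attaching cells of dimension at least $9$. So $\iota$ factors through a map $S^4\to V$ which is bijective on $\pi_i$ for $i\leq6$. This map is a homotopy equivalence, since $V$ has a $4$-dimensional spine. The pair $(V,\del V)$ is $3$-connected, so $\del V$ is simply connected. By Smale's theorem \cite{Sm}, $V$ has a smooth handle decomposition with one $0$-handle and one $4$-handle. Let $C$ be the co-core of the latter. Then
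\[ Y\simeq V\cup e^9\cup e^{13},\]
where the $9$-cell is attached by $\psi|_{\del(C\times D^5)}$. This attaching map generates the kernel of $\pi_8(V)\to\pi_8(Y)$, so it equals $\nu\circ\eta$ by Lemma~\ref{lem:pi8}. Finally, collapse the contractible set $(\del C\times D^5)\cup(C\times b_0)$ in its source and the disc $C$ in its target. The resulting map is $\theta$.
\end{proof}

Call an integer $l$ \emph{admissible} if there is a based map $\gamma\colon S^l\to S^4$ such that $\eta\gamma\neq0$ in the stable homotopy ring of spheres. As $\nu_*$ is injective, for such a $\gamma$ we have
\begin{equation}\label{eq:nonzero}
\theta\circ(\Id\wedge\gamma)=\nu\circ\eta\circ\Sigma^4\gamma\neq0\quad\text{in }\pi_{l+4}(S^4).
\end{equation}
The identity map shows that $4$ is admissible, and this suffices for the lowest dimensional examples. The classes $\eta^2$ and $\varepsilon_4$ of \cite{To} show that $6$ and $12$ are admissible. So is $8k+5$ for every $k\geq0$, because Adams' classes $\mu_{8k+1}$ satisfy $\eta\mu_{8k+1}\neq0$ \cite{Ad} and desuspend to $S^3$ \cite{Cu}. In particular, for each $m\geq2$ there is an admissible $l$ with $m<l\leq 2m$: one of $4,6,12$ works for $m\leq11$, and some $8k+5$ works for $m\geq8$.

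\subsection{From families to symplectomorphisms}
The next lemma combines Thurston's construction of symplectic forms on bundles \cite{Th} with Moser's argument. For $\wh B=\CC^m$ it is a symplectic form of the Gromoll map; see \cite{CKS} for related questions.

\begin{lemma}\label{lem:susp}
Let $V^{2n}$ and $B^{2m}$ be Liouville domains. Let $\varphi_y\in\Symp_\del(V)$, $y\in\wh B$, be a smooth family of exact symplectomorphisms, equal to the identity for $y$ outside a compact set. Then for large $R$ the diffeomorphism
\[ F(v,y)=(\varphi_y(v),y)\]
is isotopic, with compact support, to an exact symplectomorphism of $(\wh V\times\wh B,\lambda_V+R\lambda_B)$.
\end{lemma}

\begin{proof}
Write $\varphi_y^*\lambda_V=\lambda_V+d\chi_y$ with $\chi_y$ compactly supported. The $\chi_y$ define a smooth compactly supported function $\chi$ on the product. The $1$-form
\[ \beta=F^*\lambda_V-\lambda_V-d\chi\]
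has compact support and vanishes on vectors tangent to $\wh V$. Hence $\beta\wedge(d\lambda_B)^m=0$, and so $d\beta\wedge(d\lambda_B)^m=0$. Put $\lambda_t=\lambda_V+t\beta+R\lambda_B$ for $t\in[0,1]$. Then
\[ (d\lambda_t)^{n+m}=R^m\Big(\tbinom{n+m}{m}(d\lambda_V)^n\wedge(d\lambda_B)^m+O(1/R)\Big),\]
where the error term is supported in a fixed compact set. So all the $d\lambda_t$ are symplectic when $R$ is large. Moser's argument gives a compactly supported isotopy $G_t$, with $G_0=\Id$, such that $G_t^*\lambda_t-\lambda_0$ is the differential of a compactly supported function. Since $F^*\lambda_0=\lambda_1+d\chi$, the map $F\circ G_1$ is the required symplectomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Let $V$, $C$ and $f_b$ be as in Proposition~\ref{prop:family}. In both parts we apply Lemma~\ref{lem:susp} to a family $\varphi_y=f_{g(y)}$, where $g\colon\wh B\to S^4$ is smooth and equals $b_0$ outside a compact set. We take $W$ to be a Weinstein domain in the product which contains all the critical points and the support of the resulting symplectomorphism. It then suffices to prove that $F$ is homotopically non-trivial. For admissible $l$ we choose $\gamma\colon S^l=\R^l\cup\infty\to S^4$ satisfying \eqref{eq:nonzero}, smooth and equal to $b_0$ near $\infty$.

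\smallskip
(a) Put $m=q-4\geq2$, choose an admissible $l$ with $m<l\leq2m$, and put $k=2m-l<m$. Let
\[ \wh B=T^*S^k\times\CC^{m-k}\cong S^k\times\R^l,\]
where $S^k$ is replaced by a point if $k=0$. Then $\wh V\times\wh B$ is subcritical of dimension $2q$. Let $g$ be the projection to $\R^l$ followed by $\gamma$.

Suppose that there is a compactly supported homotopy from $F$ to the identity. Enlarge $V$ and $C$ by collars, and choose a large disc $D^l\subset\mathrm{pt}\times\R^l$, so that $g=b_0$ on the rest of $\mathrm{pt}\times\R^l$ and the homotopy is stationary on $\del(C\times D^l)$. Restrict the homotopy to $C\times D^l$ and project it to $\wh V/C\simeq V/C$. The boundary is sent to the base point throughout, so we obtain a homotopy from $\theta\circ(\Id\wedge\gamma)$ to the constant map. This contradicts \eqref{eq:nonzero}.

\smallskip
(b) We close up both factors of the disc $C\times D^l$. First attach a $4$-handle to $V$ along $\del C$, with any framing, to obtain $V'$. The almost complex structure extends because $\pi_3(SO(8)/U(4))=0$, so the Weinstein structure extends by Theorem~\ref{thm:flex}(a). Extend each $f_b$ by the identity. Let $S\subset V'$ be the $4$-sphere formed by $C$ and the core of the new handle. Retracting $\wh{V'}$ onto $V\cup S$ and then collapsing $S$ gives a map $r\colon\wh{V'}\to V/C$.

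Next let $l=q-4$, which is admissible, and let $B=(S^l\times S^l)\setminus\mathrm{Int}(D^{2l})$. This is a parallelisable handlebody with one $0$-handle and two $l$-handles, so it has a flexible Weinstein structure. By Theorem~\ref{thm:flex}(b), $\wh{V'}\times\wh B$ is flexible. It has dimension $2q$ and is $3$-connected. Let $g$ be the composite of $\gamma$ with the Pontryagin-Thom collapse $\wh B\to S^l$ of a product neighbourhood of $\mathrm{pt}\times S^l$. This collapse has degree one on the sphere $S'=S^l\times\mathrm{pt}$.

Consider the composite
\[ S\times S'\subset\wh{V'}\times\wh B\xrightarrow{\ F\ }\wh{V'}\times\wh B\longrightarrow\wh{V'}\xrightarrow{\ r\ }V/C.\]
With the identity in place of $F$ it would be constant. As it stands, it equals $\theta\circ(\Id\wedge\gamma)\circ\kappa$, where
\[ \kappa\colon S\times S'\to(C/\del C)\wedge S^l=S^{l+4}\]
has degree one. By Hopf's theorem $\kappa$ is homotopic to the collapse onto the top cell. The attaching map of that cell is a Whitehead product and so has null-homotopic suspension. The Puppe sequence then shows that $\kappa^*\colon\pi_{l+4}(S^4)\to[S\times S',S^4]$ has trivial kernel; here based and free homotopy classes agree, as $S^4$ is simply connected. By \eqref{eq:nonzero} the composite is not null-homotopic. Hence $F$ is not homotopic to the identity.
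\end{proof}

\begin{remark}
The smallest examples above have dimension $12$ in part (a) and dimension $16$ in part (b). We do not know whether these dimensions are minimal. All our examples are detected by classes of order two, which leaves open whether the conjecture of Bowden-Crowley holds rationally.
\end{remark}

\end{document}
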